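\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyc}{\mathrm{cyc}}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Massey products of arbitrary length on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F20 (Primary) 55S30, 14H52 (Secondary)}
\keywords{Massey products, \'etale cohomology, elliptic curves, cyclic isogenies}

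\begin{abstract}
We classify the non-vanishing triple Massey products with coefficients in $\Z/\ell$ on any elliptic curve over any field in which the prime $\ell$ is invertible. For odd $\ell$ we also treat products of arbitrary length. We compute the least length of a non-constant non-vanishing product when the $\ell$-torsion is rational or the base is a number field, and we determine all non-vanishing products over finite fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $E$ be an elliptic curve over a field $F$, and let $\ell$ be a prime different from the characteristic of $F$. We study Massey products of length $t\ge3$ of characters in $\HH^1(E,\Z/\ell)$. Such a product is \emph{essential} if it is non-empty and does not contain $0$. A character is \emph{constant} if it comes from $\HH^1(F,\Z/\ell)$, and a product is constant if all its entries are. Constant products belong to Galois cohomology. They are never essential when $t=3$, by work of Hopkins and Wickelgren \cite{HoWi}, Matzri \cite{Matzri}, Efrat and Matzri \cite{EM} and Min\'a\v{c} and T\^an \cite{MT16}. They are never essential over number fields, by a theorem of Harpaz and Wittenberg \cite{HW}.

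Bleher, Chinburg and Gillibert \cite{BCG} found that elliptic curves can have essential triple products. Their main theorem concerns the case in which $t=3$, the prime $\ell$ is odd, and the $\ell$-torsion $E[\ell]$ is rational over $F$. For $t=3$ and odd $\ell$ they also treat all elliptic curves over finite fields. For longer products they obtain necessary conditions, notably the bound $t\ge\ell$ when $E[\ell]$ is rational \cite[Prop.~4.1]{BCG}. Their sequel \cite{BCG2} constructs essential triple products in higher genus.

Our first result removes the hypotheses on $\ell$ and on $E[\ell]$. Theorems \ref{thm:odd} and \ref{thm:two} decide whether any given triple product is essential, and they imply the criterion below. We call a subgroup of $E(\bar F)$ \emph{stable} if it is Galois stable. For a stable cyclic subgroup $C$ of order $\ell^2$, let $\kappa_C\in\HH^1(F,\Z/\ell)$ be a character cutting out the maximal $\ell$-extension of $F$ in $F(C)$.

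\begin{theorem}
\label{thm:triple}
Put $L=F(E[\ell])$. There is an essential triple Massey product on $\HH^1(E,\Z/\ell)$ exactly in the following cases:
\begin{itemize}
\item[(i)] $\ell$ is odd and $[L:F]=\ell$;
\item[(ii)] $\ell=3$, and some subgroup of $E$ isomorphic to $\mu_3$ lies in no stable cyclic subgroup $C$ of order $9$ with $\kappa_C\cup\HH^1(F,\Z/3)=0$;
\item[(iii)] $\ell=[L:F]=2$, and either $E$ has a stable cyclic subgroup of order $4$ or $[\mathrm{N}_{L/F}L^\times:F^{\times2}]>2$.
\end{itemize}
\end{theorem}

The second result removes the hypothesis $t=3$.

\begin{theorem}
\label{thm:least}
Suppose $\ell$ is odd and $E[\ell]\subset E(F)$, and put $F_j=F(\mu_{\ell^j})$. Let $r$ be the supremum of the $j$ for which $\Gal(\bar F/F)$ acts on $E[\ell^j]$ by scalars. Let $m$ be the supremum of the $j$ for which the norm $F_j^\times\to F^\times$ is surjective, and put $s=\min(r,m)$. Non-constant essential Massey products exist if and only if $s<\infty$. Their least length is then
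$$\begin{cases}
\ell^r+[F_r:F]-1&\text{if $r<m$ and $F(E[\ell^{r+1}])=F_{r+1}$,}\\
\ell^s&\text{otherwise.}
\end{cases}$$
\end{theorem}

Thus if $E[3]$ is rational, an essential triple product modulo $3$ exists if and only if the action on $E[9]$ is not scalar or the norm from $F(\mu_9)$ is not surjective. This agrees with \cite[Thm.~1.1]{BCG} over number fields and finite fields. Over general fields it corrects that statement (see Remark \ref{rem:correction}).

Over number fields and finite fields we can drop the hypotheses on $t$ and on $E[\ell]$ together.

\begin{theorem}
\label{thm:number}
Let $F$ be a number field.
\begin{itemize}
\item[(a)] For odd $\ell$, an essential Massey product exists if and only if $E$ has a subgroup isomorphic to $\mu_\ell$. For $\ell=2$, one exists if and only if $[L:F]=2$ or $E$ has a stable cyclic subgroup of order $4$.
\item[(b)] Suppose $\ell$ is odd, $\mu_\ell$ embeds in $E$, and $[L:F]\ne\ell$. Let $Q$ be the largest power of $\ell$ such that every copy of $\mu_\ell$ in $E$ lies in a stable cyclic subgroup of order $Q$ of $E(F(\mu_\ell))$. Then the least length of an essential product is $Q$, unless $\mu_\ell\not\subset F$ and the copy of $\mu_\ell$ lies in a stable cyclic subgroup of order $\ell Q$ of $E(F(\mu_Q))$. In that case it is $Q+[F(\mu_Q):F(\mu_\ell)]-1$.
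\end{itemize}
\end{theorem}

A non-constant character $\chi$ induces a surjection $E[\ell]\to\Z/\ell$. Let $Q(\chi)$ be the supremum of the orders of the stable cyclic $\ell$-subgroups $C$ containing its kernel. If $Q=Q(\chi)$ is finite, let $d(\chi)$ be the largest degree $[F(E[Q]/C):F]$ among such $C$ of order $Q$.

\begin{theorem}
\label{thm:finite}
Let $F$ be finite, $\ell$ odd and $t\ge4$. Up to rescaling the entries, the essential products of length $t$ are exactly the following, with $\chi$ non-constant.
\begin{itemize}
\item[(a)] The products $\langle\chi,\dots,\chi\rangle$ with $Q(\chi)<\infty$ and
$$t=\begin{cases}
Q(\chi)&\text{if $\mu_\ell\not\subset F$,}\\
2\ell-1&\text{if $\mu_\ell\subset F$, $\ell\ge5$ and $-2\,\#E(F)/\ell$ is a non-zero square modulo $\ell$,}\\
Q(\chi)+d(\chi)-1&\text{otherwise.}
\end{cases}$$
\item[(b)] When $\ell=3$, $\mu_3\subset F$ and $\#E(F)\equiv3\bmod9$, the products $\langle\chi+(t-1)\lambda,\dots,\chi+\lambda,\chi\rangle$ with $\lambda\neq0$ constant, for the following value of $t$. Let $3^i$ exactly divide the number of points of $E$ over the cubic extension of $F$. Then $t=3^{j}-1$ if $i=2j$, and $t=2\cdot3^j-1$ if $i=2j+1$.
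\end{itemize}
\end{theorem}

For instance, there is an elliptic curve over $\mathbb F_{97}$ that has essential products modulo $3$ of length $11$ and of no other length (Example \ref{ex:97}). When the least length exceeds $3$, we do not compute it for $\ell=2$, nor for general fields not containing $\mu_\ell$. For an individual long product over a general field we give a criterion and a bound (Proposition \ref{prop:series} and Corollary \ref{cor:bound}), but no closed formula.

Our method translates the vanishing of a product into a functional equation for one power series. The equation says that a jet of a curve in a two-dimensional formal torus is Galois stable. Lemma \ref{lem:rigid} is a finite order analogue, in this setting, of Chai's rigidity theorem \cite{Chai}. The use of Kummer cocycles to trivialize $\langle\chi,\dots,\chi\rangle$ comes from \cite{MT15} (see also \cite{LLSWW}), and essential products of this shape and of prime power length occur for certain pro-$\ell$ groups in \cite{Quad}.

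The paper is organized as follows. After preliminaries in \S\ref{s:prelim}, we derive the functional equation in \S\ref{s:series}. Triple products are classified in \S\ref{s:triple}. In \S\ref{s:rigid} we determine to what order the equation can be solved. Theorems \ref{thm:least}, \ref{thm:number} and \ref{thm:finite} are proved in \S\ref{s:least}, \S\ref{s:number} and \S\ref{s:finite}.

\section{Preliminaries}
\label{s:prelim}

Let $\bar F$ be a separable closure of $F$, and put $G=G_F=\Gal(\bar F/F)$ and $k=\Z/\ell$. Let $U_N$ be the group of upper unitriangular $N\times N$ matrices over $k$, and let $E_{ij}$ denote the matrix units. As in \cite[\S2]{BCG}, we compute Massey products in the cohomology of $\pi_1(E)$. By Dwyer's theorem \cite[Thm.~2.4]{Dwyer}, $\langle\chi_1,\dots,\chi_t\rangle$ contains $0$ if and only if there is a continuous homomorphism $\pi_1(E)\to U_{t+1}$ with superdiagonal $(\chi_1,\dots,\chi_t)$. It is non-empty if and only if there is such a homomorphism to $U_{t+1}$ modulo its center. For $t=2$, containing $0$ means $\chi_1\cup\chi_2=0$.

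Neither property changes when entries are multiplied by elements of $k^\times$. In a non-empty product, every shorter product of consecutive entries contains $0$. Block diagonal matrices then show that a non-empty product with a zero entry contains $0$.

Let $T$ be the $\ell$-adic Tate module of $E$. The origin splits $\pi_1(E)\to G$, and homomorphisms from $\pi_1(E)$ to finite $\ell$-groups factor through $\Pi=T\rtimes G$. So a non-constant character has the form $x+\psi$, where $\psi\in\HH^1(F,k)$ and $x:T\to k$ is a $G$-invariant surjection, extended by zero on $G$. The kernel $D$ of $x$ on $E[\ell]$ is isomorphic to $\mu_\ell$ by the Weil pairing, and every copy of $\mu_\ell$ arises in this way. If such an $x$ exists, then $L=F$, or $[L:F]=\ell$, or $\mu_\ell\not\subset F$. In the last two cases $x$ is unique up to scalars.

Given $x$, choose a basis $e_1,e_2$ of $T$ with $x(e_1)=1$ and $x(e_2)=0$. Define functions $\alpha,\beta,\gamma,\delta:G\to\Z_\ell$ by
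$$\sigma e_1=\alpha e_1+\gamma e_2,\qquad \sigma e_2=\beta e_1+\delta e_2 ,$$
where we omit the argument $\sigma$. The cyclotomic character is $\cyc=\alpha\delta-\beta\gamma$, and modulo $\ell$ we have $\alpha\equiv1$, $\beta\equiv0$ and $\delta\equiv\cyc$. If $\mu_\ell\subset F$, then
$$b=\beta/\ell\bmod\ell\qquad\text{and}\qquad c=\gamma\bmod\ell$$
are characters of $G$. The character $c$ cuts out $L$, and $b=0$ if and only if $D$ lies in a stable cyclic subgroup of order $\ell^2$.

\begin{remark}
\label{rem:nomu}
If $\mu_\ell\not\subset F$, we put $c=0$ and choose $e_2$ as follows. Take $\tau\in G$ of profinite order prime to $\ell$ with $\cyc(\tau)\not\equiv1\bmod\ell$. Let $e_2$ be an eigenvector of $\tau$ whose eigenvalue is not $1$ modulo $\ell$. A homomorphism from $\Pi$ to a finite $\ell$-group kills $\tau$, and therefore kills $e_2$. Moreover, every stable cyclic subgroup of order $\ell^j$ containing $D$ is generated by the image of $e_2$ in $E[\ell^j]$.
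\end{remark}

The next lemma extends \cite[Lemmas 2.6 and 7.4]{BCG}. Its binomial coefficients are read in $k$, so they vanish for odd $\ell$.

\begin{lemma}
\label{lem:cup}
If $\chi_1\cup\chi_2=0$, then $\chi_1|_T$ and $\chi_2|_T$ are linearly dependent. If $\chi_i=x_ix+\psi_i$ with $x_i\in k$, then $\chi_1\cup\chi_2=0$ if and only if
$$\psi_1\cup\psi_2=0,\qquad \tbinom\beta2x_1x_2=0,\qquad x_2\psi_1-x_1\psi_2-\tbinom\alpha2x_1x_2=rc\quad\text{for some }r\in k.$$
For any $\rho:\Pi\to U_3$ with superdiagonal $(\chi_1,\chi_2)$, one can take $r=\rho(e_2)_{13}$.
\end{lemma}

\begin{proof}
To give $\rho$ is to give $\rho|_G$ and commuting matrices $A=\rho(e_1)$ and $B=\rho(e_2)$ with
$$\rho(\sigma)A\rho(\sigma)^{-1}=A^\alpha B^\gamma,\qquad\rho(\sigma)B\rho(\sigma)^{-1}=A^\beta B^\delta.$$
Commutativity is equivalent to the linear dependence. Then $B=1+rE_{13}$, and the two relations read
$$x_2\psi_1-x_1\psi_2=\tbinom\alpha2x_1x_2+\gamma r,\qquad r=\tbinom\beta2x_1x_2+\delta r.$$
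If $\mu_\ell\not\subset F$, the second says that $r=0$. Otherwise $\delta\equiv1$.
\end{proof}

In particular, if $c=0$, a non-zero constant character has non-zero cup product with every non-constant one. Hence, after rescaling, a non-empty non-constant product of length $t\ge3$ with non-zero entries satisfies
$$\chi_i=x_ix+\psi_i,\qquad x_i\in\{0,1\},$$
for a single $x$. We call such a product \emph{normalized}. If $[L:F]\ne\ell$, then all $x_i$ equal $1$. If in addition $\ell$ is odd, then all the $\chi_i$ are equal.

\begin{lemma}
\label{lem:kummer}
Suppose $\mu_\ell\subset F$. Let $Q\ge\ell$ be a power of $\ell$, and let $\theta:G\to(\Z/\ell Q)^\times$ be a character with $\cyc\equiv\theta\cdot(1+Q\kappa)\bmod \ell Q$, where $\kappa\in\HH^1(F,k)$. Then every $\psi\in\HH^1(F,k)$ lifts to $\HH^1(F,\Z/Q(\theta))$. For any such lift, the obstruction to lifting it to $\HH^1(F,\Z/\ell Q(\theta))$ is $\pm\kappa\cup\psi$.
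\end{lemma}

\begin{proof}
We have $\Z/Q(\theta)\cong\mu_Q$. By Kummer theory $\psi$ lifts to $\mu_Q$, and any lift comes from a cocycle $g$ with values in $\Z/\ell Q(\cyc)$. Then $g(\sigma\tau)-g(\sigma)-\theta(\sigma)g(\tau)=Q\kappa(\sigma)\psi(\tau)$.
\end{proof}

\section{Massey products and stable power series}
\label{s:series}

Let $R=k[[z]]$, with valuation $v$. Put $\eps=1+z$, $P_n=1+z^nR$ and $W_N=P_1/P_N$, so that $W_2=k$. For $a\in\Z_\ell$, let $w(a)$ be the largest power of $\ell$ dividing $a$, with $w(0)=\infty$. Each $g\in P_1$ has a unique expansion
\begin{equation}
\label{eq:expand}
g=\prod_{\ell\nmid i}(1+z^i)^{a_i},\quad a_i\in\Z_\ell,\qquad\text{and}\qquad v(g-1)=\min_i\, i\,w(a_i).
\end{equation}
Let $P'\subset P_2$ be the subgroup defined by $a_1=0$. If $\tau$ is an automorphism of $R$ with $2\le q=v(\tau z-z)<\infty$, then for $0\ne y\in zR$,
\begin{equation}
\label{eq:depth}
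v(\tau y-y)\ge v(y)+q-1,\quad\text{with equality if and only if }\ell\nmid v(y).
\end{equation}

\begin{definition}
For $f\in P_2$ and $\sigma\in G$, let $\sigma_f$ be the automorphism of $R$ with $\sigma_f(\eps)=\eps^\alpha f^\gamma$. We say that $f$ is \emph{$N$-stable} if
\begin{equation}
\label{eq:stable}
\sigma_f(f)\equiv\eps^\beta f^\delta\bmod z^N\qquad\text{for all }\sigma\in G.
\end{equation}
Let $\lambda_f(\sigma)$ be the coefficient of $z^2$ in $\sigma_f(z)$. If $f=1+uz^2+\cdots$, then $\lambda_f=\binom\alpha2+\gamma u$.
\end{definition}

Let $p:T\to P_1$ be the homomorphism with $p(e_1)=\eps$ and $p(e_2)=f$. Condition \eqref{eq:stable} says that $\sigma$ preserves the kernel of the induced surjection $k[[T]]\to R/z^N$. Then $G$ acts on $R/z^N$ and on $W_N$ through the $\sigma_f$. For $y\in\ell\Z_\ell$, replacing $(e_2,f)$ by $(e_2-ye_1,\eps^{-y}f)$ changes neither $p$ nor the $\sigma_f$.

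We say that $\psi\in\HH^1(F,k)$ \emph{lifts to $W_N$} if it lies in the image of $\HH^1(F,W_N)$. The obstruction lies in $\HH^2(F,P_2/P_N)$, so this can be tested over $F(\mu_\ell)$.

\begin{proposition}
\label{prop:series}
Let $t\ge2$ and $N=t+1$. The product $\langle x+\psi_1,\dots,x+\psi_t\rangle$ contains $0$ if and only if there is an $N$-stable $f$ such that $\psi_i=\psi_t+(t-i)\lambda_f$ for all $i$ and $\psi_t$ lifts to $W_N$.
\end{proposition}

\begin{proof}
Given an $N$-stable $f$ and a cocycle $g:G\to W_N$ lifting $\psi$, make $R/z^N$ into a $\Pi$-module $M(g)$ as follows. The group $T$ acts by multiplication through $p$, and $\sigma\in G$ acts by $y\mapsto\sigma_f(y)g(\sigma)$. Then
$$\sigma\cdot z^j\equiv z^j+(\psi+j\lambda_f)(\sigma)z^{j+1}\bmod z^{j+2}.$$
In the basis $z^t,\dots,z,1$, the representation is therefore unitriangular, with $i$th superdiagonal entry $x+\psi+(t-i)\lambda_f$.

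Conversely, let $\rho:\Pi\to U_N$ have superdiagonal $(x+\psi_i)_i$. Then $\rho(e_1)-1$ is regular nilpotent. Letting $z$ act as $\rho(e_1)-1$ makes $k^N$ a free $R/z^N$-module on the last basis vector $e$. The matrix $\rho(e_2)$ commutes with $z$ and has zero superdiagonal, so it is multiplication by some $f\in P_2$. The kernel of $k[[T]]\to\mathrm{End}(k^N)$ is $G$-stable, so $f$ is $N$-stable. Writing $\rho(\sigma)e=g(\sigma)e$ identifies $k^N$ with $M(g)$. The basis $z^te,\dots,e$ differs from the standard one by a unitriangular matrix, so the superdiagonals agree.
\end{proof}

For $\chi=x+\psi$ and $\lambda\in\HH^1(F,k)$, write
$$\langle\chi;\lambda\rangle_t=\langle\chi+(t-1)\lambda,\dots,\chi+\lambda,\chi\rangle.$$
Let $h(\chi,\lambda)\le\infty$ be the least $t\ge2$ for which this does not contain $0$, and put $h(\chi)=h(\chi,0)$. The product is empty for $t>h(\chi,\lambda)$, so only $t=h(\chi,\lambda)$ can give an essential product. For $N\ge3$, Proposition \ref{prop:series} gives
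\begin{equation}
\label{eq:h}
h(\chi,\lambda)\ge N\iff\text{$\psi$ lifts to $W_N$ for some $N$-stable $f$ with $\lambda_f=\lambda$.}
\end{equation}
The series $f=1$ is $N$-stable if and only if $N\le w(\beta)$ for all $\sigma$. If $\mu_\ell\not\subset F$, it is the only series to consider, by Remark \ref{rem:nomu}.

\begin{lemma}
\label{lem:defined}
Suppose $3\le N=h(\chi,\lambda)<\infty$, and take $f$ as in \eqref{eq:h}. Then $\langle\chi;\lambda\rangle_N$ is essential if $\HH^2(F,k)=0$, or if the action of $G$ on the ring $R/z^N$ lifts to $R/z^{N+1}$. The latter holds whenever $L=F$.
\end{lemma}

\begin{proof}
Under either hypothesis, the cocycle $\sigma\mapsto\sigma_f(z)/z\in W_{N-1}$ lifts to a cocycle $g'$ with values in $W_N$. Let $g$ lift $\psi$. Multiplication by $z$ is a $\Pi$-isomorphism $M(gg')/z^{N-1}\to zM(g)$. So the lower right block of size $N-1$ of $M(gg')$ equals the upper left block of $M(g)$. Overlapping these blocks gives a homomorphism to $U_{N+1}$ modulo its center, which shows that $\langle\chi;\lambda\rangle_N$ is non-empty.

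If $L=F$, then $\ell\mid\gamma$. Raising \eqref{eq:stable} to the power $\gamma(\tau)$ gives $\sigma_f\tau_f(\eps)\equiv(\sigma\tau)_f(\eps)\bmod z^{\ell N}$.
\end{proof}

\begin{lemma}
\label{lem:first}
In the situation of Lemma \ref{lem:kummer}, suppose that $\theta\equiv1\bmod Q$, and let $G$ act on $R/z^{Q+1}$ by $\eps\mapsto\eps^\theta$. Then $\psi$ lifts to $W_{Q+1}$ if and only if $\kappa\cup\psi=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:depth}, $G$ acts trivially on $P_2/P_{Q+1}$. By \eqref{eq:expand}, the $G$-module $W_{Q+1}$ is then the direct sum of $\langle\eps\rangle\cong\Z/\ell Q(\theta)$ and the image of $P'$. The second summand maps trivially to $W_2$. Now apply Lemma \ref{lem:kummer}.
\end{proof}

\section{Triple Massey products on arbitrary elliptic curves}
\label{s:triple}

Constant triple products are never essential \cite{MT16}, so we fix a normalized product $\langle\chi_1,\chi_2,\chi_3\rangle$.

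We start with a necessary condition for vanishing when $[L:F]=\ell$. Let $\rho:\Pi\to U_4$ have superdiagonal $(\chi_1,\chi_2,\chi_3)$. Put $A=\rho(e_1)$, $B=\rho(e_2)$, $r=B_{13}$ and $s=B_{24}$. By Lemma \ref{lem:cup},
\begin{equation}
\label{eq:rs}
rc=x_2\psi_1-x_1\psi_2-\tbinom\alpha2x_1x_2,\qquad sc=x_3\psi_2-x_2\psi_3-\tbinom\alpha2x_2x_3.
\end{equation}
For $g\in\Pi$, the commutator $[\rho(g),B]$ equals $A^\beta B^{\delta-1}$, where $\beta$ and $\delta$ are evaluated at the image of $g$ in $G$. Since $B$ has zero superdiagonal and $B^\ell=1$, this reads
\begin{equation}
\label{eq:star}
1+(s\chi_1-r\chi_3)(g)\,E_{14}=A^\beta.
\end{equation}

\begin{theorem}
\label{thm:odd}
Let $\ell$ be odd. A normalized triple product contains $0$ if and only if $x_1=x_2=x_3=1$ and one of the following holds:
\begin{itemize}
\item[(1)] $\ell\ge5$ and $\chi_1=\chi_2=\chi_3$;
\item[(2)] $\ell=3$, $\chi_1=\chi_2=\chi_3$, and $D$ lies in a stable cyclic subgroup $C$ of order $9$ with $\kappa_C\cup\psi_3=0$;
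\item[(3)] $\ell=[L:F]=3$, $b=-c$, $\psi_1-\psi_2=\psi_2-\psi_3\ne0$, and $\kappa_C\cup\psi_3=0$ in $\HH^2(L,k)$, where $C$ is the $G_L$-stable subgroup of $E[9]$ generated by $e_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose some $x_i$ is $0$ and the product contains $0$. Then $[L:F]=\ell$. Some constant entry is adjacent to a non-constant one, so $(r,s)\ne(0,0)$ by \eqref{eq:rs}. Also $(A-1)^3=0$, so $A^\beta=1$, and \eqref{eq:star} gives $s\chi_1=r\chi_3$. Hence $rs\ne0$. But substituting $s\chi_1=r\chi_3$ in \eqref{eq:rs} gives $rsc=-rsc$, a contradiction.

Now let all $x_i$ equal $1$. We apply Proposition \ref{prop:series} with $N=4$. For $f=1+uz^2+u'z^3$ we have $\lambda_f=\gamma u$, and \eqref{eq:stable} becomes
\begin{equation}
\label{eq:four}
(\delta-1)u=0,\qquad 2\gamma u^2=\tbinom\beta3+(\delta-1)u'\qquad\text{in }k.
\end{equation}
If $\ell\ge5$, these force $\gamma u=0$, so the $\chi_i$ must be equal. Conversely, $\langle\chi,\chi,\chi\rangle$ then contains $0$, since a unipotent Jordan block of size $4$ has order $\ell$.

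Let $\ell=3$, and first consider series with $\lambda_f=0$. After changing $e_2$ we may assume $u'=0$. Then \eqref{eq:four} implies that $C=\langle e_2\rangle\subset E[9]$ is stable. Conversely, every stable cyclic $C\supset D$ of order $9$ arises in this way, with $f=1$. The action on $R/z^4$ is $\eps\mapsto\eps^\alpha$, and $\cyc\equiv\alpha\delta\bmod9$. Lemma \ref{lem:first}, applied over $F(\mu_3)$, gives condition (2).

Finally consider series with $\lambda_f\ne0$. Then $u\ne0$ and $[L:F]=3$, and \eqref{eq:four} says that $b=-c$. We need $\psi_1-\psi_2=\psi_2-\psi_3=uc$, and both differences are multiples of $c$ by Lemma \ref{lem:cup}. Since $\chi_2\cup\chi_3=0$, the character $\psi_3$ lifts to $W_3$. As the lift varies, the obstruction to lifting it to $W_4$ runs through a coset of the image of
$$\HH^1(F,P_2/P_3)\to\HH^2(F,P_3/P_4)=\HH^2(F,k).$$
This map is cup product with $\pm2uc$, and it is zero over $L$. Since $\mu_3\subset F$, the theory of cyclic algebras shows that its image is the kernel of restriction to $L$. So $\psi_3$ lifts to $W_4$ over $F$ if and only if it does over $L$. Lemma \ref{lem:first} over $L$ gives condition (3).
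\end{proof}

\begin{theorem}
\label{thm:two}
Let $\ell=2$. A normalized triple product contains $0$ if and only if one of the following holds:
\begin{itemize}
\item[(1)] $\chi_1=\chi_3$, which is automatic when $L=F$;
\item[(2)] $\chi_2=c$, $b\ne0$, the span of $\chi_1,\chi_3$ has a basis of the form $b,\,x+\psi$, and $\kappa_C\cup\psi=0$ in $\HH^2(K,k)$. Here $K/F$ is cut out by $b$, and $C$ is the $G_K$-stable subgroup of $E[4]$ generated by $e_2$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $\lambda_0=\binom\alpha2=(\alpha-1)/2\bmod 2$, and note that $\binom\beta2=b$. Multiplying matrices gives
\begin{equation}
\label{eq:lambda}
\lambda_0(\sigma\tau)=\lambda_0(\sigma)+\lambda_0(\tau)+b(\sigma)c(\tau).
\end{equation}
The group $U_3$ is dihedral of order $8$, and $U_4$ has exponent $4$. So $1+E_{12}\mapsto1+E_{12}+E_{34}$ and $1+E_{23}\mapsto1+E_{23}$ define a homomorphism $U_3\to U_4$. It shows that the product contains $0$ if $\chi_1=\chi_3$. If $L=F$, Lemma \ref{lem:cup} gives $\chi_1=\chi_2+\lambda_0=\chi_3$.

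From now on let $[L:F]=2$ and $\chi_1\ne\chi_3$. Suppose the product contains $0$. As $A^4=1$, equation \eqref{eq:star} shows that $s\chi_1+r\chi_3\in\{0,b\}$.

Assume $x_2=1$. If $b\ne0$, Lemma \ref{lem:cup} alone forces $x_1=x_3=0$ and $\chi_1=\chi_3=c$. If $b=0$, then $r=s=0$ because $\chi_1,\chi_3$ are linearly independent, and \eqref{eq:rs} gives $\chi_1=\chi_2+\lambda_0=\chi_3$. Both are excluded, so $x_2=0$. Now \eqref{eq:rs} gives $\chi_2=c$, $r=x_1$ and $s=x_3$. Hence $b=x_3\chi_1+x_1\chi_3\ne0$, and the span $V$ of $\chi_1,\chi_3$ has a basis $b,\,x+\psi$.

It remains to decide when a product of this shape contains $0$. Note that $c\cup\psi=0$. For $\xi,\xi'\in V$, the class of $\langle\xi,c,\xi'\rangle$ modulo $V\cup\HH^1(E,k)$ is bilinear in $(\xi,\xi')$, and it is alternating by (1). When $\xi,\xi'$ is a basis, $V\cup\HH^1(E,k)$ is exactly the indeterminacy. So we may assume that the product is $\langle b,c,x+\psi\rangle$.

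By \eqref{eq:lambda}, the homomorphisms $\Pi\to U_3$ with superdiagonal $(b,c)$ are those with corner entry $\xi=x'x+\eta+\lambda_0$, where $x'\in k$ and $\eta\in\HH^1(F,k)$. The column $(\xi,c)$ is a cocycle with values in the upper left $2\times2$ block $J\cong k[\Gal(K/F)]$. The homomorphism extends to $U_4$ with last superdiagonal entry $x+\psi$ if and only if $(\xi,c)\cup(x+\psi)=0$ in $\HH^2(\Pi,J)$. By Shapiro's lemma this means that $\xi\cup(x+\psi)=0$ on $E_K$. By Lemma \ref{lem:cup}, it means that over $K$
$$(\eta+\lambda_0)\cup\psi=0\qquad\text{and}\qquad\eta+\lambda_0+x'(\psi+\lambda_0)\in kc.$$
Adding $c$ to $\eta$ if necessary, we may take the last expression to be $0$. If $x'=0$, then $\xi$ vanishes over $K$. The class of $(\xi,c)$ is then zero by Shapiro's lemma, which contradicts $c\ne0$. So $x'=1$ and $\eta=\psi$ over $K$, and the remaining condition is $(\psi+\lambda_0)\cup\psi=0$ over $K$. Finally $\psi\cup\psi=(-1)\cup\psi$, where $(-1)$ is the Kummer class. Since $\cyc\equiv\alpha\delta\bmod4$ on $G_K$, we have $(-1)+\lambda_0=\kappa_C$ there.
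\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:triple}$]
Let $\ell$ be odd. If $[L:F]=\ell$, then $G$ acts unipotently on $E[\ell]$, so some $x$ exists. The product $\langle x,x,c\rangle$ is essential by Lemma \ref{lem:cup} and Theorem \ref{thm:odd}. Otherwise the normalized products are the $\langle\chi,\chi,\chi\rangle$, and $\kappa_C$ depends only on $D$, because either $L=F$ or $C$ is unique. Theorem \ref{thm:odd} gives (ii).

Let $\ell=2$. By Theorem \ref{thm:two} we may assume $[L:F]=2$. A stable cyclic subgroup of order $4$ exists if and only if $b=0$, and then $\langle x+\lambda_0,x,c\rangle$ is essential. Let $b\ne0$. The group
$$c^\perp=\{\eta\in\HH^1(F,k):\eta\cup c=0\}\cong\mathrm N_{L/F}L^\times/F^{\times2}$$
contains $b$ by \eqref{eq:lambda}. If it contains some $\eta\notin\{0,b\}$, then $\langle\eta,c,x\rangle$ is essential. If not, Lemma \ref{lem:cup} shows that a normalized product with $\chi_1\ne\chi_3$ has $\chi_2=c$ and $\psi_1,\psi_3\in\{0,b\}$. It then satisfies condition (2) of Theorem \ref{thm:two} with $\psi=0$.
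\end{proof}

\begin{remark}
\label{rem:correction}
Suppose $E[3]$ is rational, $G$ acts on $E[9]$ by scalars, and $\mu_9\not\subset F$. Condition (ii) of \cite[Thm.~1.1]{BCG} predicts an essential triple product as soon as $F$ has a cubic extension other than $F(\mu_9)$. This can fail. Take $E/\Q$ with surjective Galois representation modulo $9$. Almost all pairs in $G_\Q^2$ generate a free profinite group of rank two \cite[Thm.~18.5.6]{FJ}. So some such pair acts on $E[9]$ by the scalars $4$ and $1$. Its fixed field $F$ satisfies the hypotheses above and has four cyclic cubic extensions. But $\HH^2(F,k)=0$, so no triple product is essential by Theorem \ref{thm:triple}.

The discrepancy arises in the proof of \cite[Thm.~5.3]{BCG}, where $G$ is replaced by the Galois group of a finite radical extension. Condition (2) of that theorem should be replaced by $\kappa_C\cup\psi\ne0$.
\end{remark}

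\section{Rigidity and existence of stable power series}
\label{s:rigid}

In this section $\ell$ is odd.

\begin{lemma}
\label{lem:rigid}
Let $f=\prod(1+z^i)^{a_i}\in P'$. Let $\tau$ be an automorphism of $R$ with $q=v(\tau z-z)\ge3$ and $\tau\eps/\eps=g_1^\ell f^\gamma$ for some $g_1\in P_1$ and $\gamma\in\Z_\ell$. Suppose that $N\le w(N)(q+1)$ and
$$\tau f/f\equiv\eps^\beta f^\eta\bmod z^N\qquad\text{with }\beta\in\Z_\ell,\ \eta\in\ell\Z_\ell.$$
Then $w(a_i)(i+q-1)\ge N$ for all $i$, and $\eps^\beta\equiv f^\eta\equiv1\bmod z^N$.
\end{lemma}

\begin{proof}
The inequalities imply $\tau f\equiv f\bmod z^N$ by \eqref{eq:depth}, and then the last assertion follows from \eqref{eq:expand}. We prove the inequalities by induction on $N$. They are clear if $N\le q+1$. Otherwise $\ell\mid N$, and $\ell\mid\beta$ by reduction modulo $z^2$. Write $f=f_0g^\ell$, where $f_0$ collects the factors for which $a_i$ is a unit. Put $n=v(f_0-1)$. We claim that
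\begin{equation}
\label{eq:claim}
n+q-1\ge N.
\end{equation}

Grant this. If $N\le\ell(q+1)$ we are done. Otherwise $q<N/\ell<n$, so $f_0^\eta$ and $\tau f_0/f_0$ lie in $P_N$. Extracting $\ell$th roots gives $\tau g/g\equiv\eps^{\beta/\ell}g^\eta\bmod z^{N/\ell}$. The automorphism $\tau':\eps\mapsto\eps(g_1g^\gamma)^\ell$ agrees with $\tau$ modulo $z^{N/\ell}$ and has the same $q$. The induction hypothesis for $(g,\tau',N/\ell)$ gives the remaining inequalities.

To prove \eqref{eq:claim}, suppose $M=n+q-1<N$. For a non-zero form $\xi=y\,dz$, put $v(\xi)=v(y)$. Computing the leading term shows that
\begin{equation}
\label{eq:forms}
v(\tau\xi-\xi)\ge v(\xi)+q-1,\quad\text{with equality if and only if }\ell\nmid v(\xi)+q.
\end{equation}
So the space
$$I=\{\xi\in R\,dz/z^\ell R\,dz:\ \tau\xi\equiv\xi\bmod z^{q+\ell-1}\}$$
is well defined. Its non-zero elements have valuation congruent to $-q$ modulo $\ell$, so $\dim I\le1$. We will construct two independent elements of $I$. We use that $\tau(z^\ell)/z^\ell\in P_{\ell(q-1)}$ and $\ell(q-1)\ge q+\ell-1$.

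Put $\omega=df/f=df_0/f_0$, so that $v(\omega)=n-1$. Since $\ell$ divides $N$, $\beta$ and $\eta$, we have $\tau\omega\equiv\omega\bmod z^N$. By \eqref{eq:forms}, $\ell\mid M$, and hence $N\ge M+\ell$. The truncated logarithm $Y=-\sum_{i=1}^{\ell-1}(1-f_0)^i/i$ satisfies $v(Y)=n$ and $v(\omega-dY)=\ell n-1$.

Let $j=\lfloor(n-1)/\ell\rfloor$ and $\xi_1=z^{-\ell j}\omega$. Since $N-\ell j\ge q+\ell$, the form $\xi_1$ defines a non-zero element of $I$. Since $n-j\ge2$, we have $\xi_1\equiv d(z^{-\ell j}Y)\bmod z^\ell$. So the coefficient of $z^{\ell-1}dz$ in $\xi_1$ is zero.

The form $\omega_0=d\eps/\eps$ has non-zero coefficient of $z^{\ell-1}dz$, and $\tau\omega_0=\omega_0+\gamma\omega$. If $\ell\mid\gamma$, then $\omega_0$ is the second element we need. If $\gamma$ is a unit, then $q\le n$ by \eqref{eq:forms} applied to $\omega_0$. The series $\tau Y-Y$ has valuation $M$, and its differential has valuation at least $\min(N,\ell n+q-2)\ge M+\ell-1$. So $\tau Y=Y+S+O(z^{M+\ell})$, where $S$ is a non-zero scalar multiple of $z^M$. Put
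$$H=\frac{Y(Y-S)}{2S},\qquad\text{so that}\qquad v(H)=n-q+1\ge1.$$
Since $\tau S/S\in P_{\ell(q-1)}$, we obtain
$$\tau H=\bigl(H+Y+O(z^{n+\ell})\bigr)\bigl(1+O(z^{\ell(q-1)})\bigr)=H+Y+O(z^{q+\ell}).$$
Hence $\tau\,dH-dH\equiv\omega\bmod z^{q+\ell-1}$, and $\omega_0-\gamma\,dH$ lies in $I$. Its coefficient of $z^{\ell-1}dz$ is that of $\omega_0$, so it is independent of $\xi_1$. This contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{corollary}
\label{cor:bound}
Let $\chi=x+\psi$, and suppose $Q=Q(\chi)$ is finite. Then no $f$ with $\lambda_f=0$ is $2Q$-stable. Thus $h(\chi)<2Q$, and $Q\le h(x)<2Q$.
\end{corollary}

\begin{proof}
If $\mu_\ell\not\subset F$, only $f=1$ occurs. Otherwise change $e_2$ so that $f\in P'$. If $f$ were $2Q$-stable, Lemma \ref{lem:rigid} applied to each $\sigma_f$ would give $\ell Q\mid\beta$ for all $\sigma$, contrary to the choice of $Q$. For the lower bound take $f=1$ and a suitable $e_2$.
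\end{proof}

The decomposition used in part (a) below is borrowed from the theory of $(\varphi,\Gamma)$-modules; compare \cite{Herr}.

\begin{lemma}
\label{lem:linear}
Let $\ell\le d<Q$ be powers of $\ell$. Let $\theta\in\Z_\ell$ satisfy $w(\theta-1)=Q/d$, and define $\tau$ by $\tau\eps=\eps^\theta$.
\begin{itemize}
\item[(a)] There is $y\in R$ with $v(y)\ge Q-Q/\ell$ and $\tau y-y\equiv z^Q\bmod z^{Q+d-1}$.
\item[(b)] The projection $W_{Q+d}\to k$ lifts to a homomorphism $W_{Q+d}\to\Z/\ell Q$ under which $\tau$ becomes multiplication by $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $q=Q/d$. Let $0<i<d$ and $m=w(i)$. For non-zero $g\in k[[z^{\ell m}]]$ we have
$$(\tau-1)(\eps^ig)=\eps^i(\eps^{i(\theta-1)}\tau g-g),\qquad \tau g/g\in P_{\ell m(q-1)}.$$
So $\tau-1$ preserves $\eps^ik[[z^{\ell m}]]$ and raises valuations there by exactly $mq$. By successive approximation, $\eps^iz^Q=(\tau-1)y_i$ with $v(y_i)=Q-mq\ge Q-Q/\ell$. Since $\sum_{i=0}^{d-1}\eps^i=z^{d-1}$, the series $y=-\sum y_i$ proves (a).

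For (b), suppose $\tau g/g^\theta\equiv\eps^\beta\bmod z^{Q+d}$ with $g\in P_1$. We may assume $g\in P'$, and then Lemma \ref{lem:rigid} gives $\eps^\beta\equiv1$. So $\eps$ has order $\ell Q$ in the cokernel of $\tau-\theta$ on $W_{Q+d}$. This cokernel is killed by $\ell Q$, so it has a homomorphism to $\Z/\ell Q$ sending $\eps$ to $1$. The image of $P_2$ is killed by $Q$, so it lies in $\ell\Z/\ell Q$.
\end{proof}

We also need to know how the two sides of \eqref{eq:stable} vary with $f$.

\begin{remark}
\label{rem:vary}
Suppose $\mu_\ell\subset F$, and fix $\sigma$ with $c=c(\sigma)\ne0$. Let $f=1+uz^n+\cdots$ with $u\ne0$ and $2\le n<\ell$, so that $\sigma_f(z)=z+cuz^n+\cdots$. Put $\Delta=\sigma_f(f)\eps^{-\beta}f^{-\delta}$. Adding $u'z^m$ to $f$, with $m>n$, adds $cu'z^m+\cdots$ to $\sigma_f(z)$. It therefore multiplies $\Delta$ by
$$1+(m+n)cuu'z^{m+n-1}+\cdots.$$
So if $M=v(\Delta-1)$ satisfies $M\ge2n$ and $\ell\nmid M+1$, we can increase $M$ by changing $f$ in degree $M-n+1$.
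\end{remark}

\begin{proposition}
\label{prop:cyclic}
Suppose that $\mu_\ell\subset F$ and that $Q=Q(x)$ is finite, and put $d=d(x)$. Assume that one element $\sigma$ generates the image of $G$ in $\mathrm{Aut}(E[\ell Q])$. The largest $N$ for which there is an $N$-stable $f$ with $\lambda_f=0$ is $2\ell-1$ if $\ell\ge5$ and $2b(\sigma)c(\sigma)$ is a non-zero square in $k$. Otherwise it is $Q+d-1$.
\end{proposition}

\begin{proof}
For $N\le\ell Q$ it suffices to check \eqref{eq:stable} for $\sigma$, and we evaluate all functions at $\sigma$. Note that $bc=-\det(\sigma-1)/\ell$ in $k$, which does not depend on the basis. For $y\in\ell\Z_\ell$, the subgroup $C$ of $E[Q]$ generated by $e_2-ye_1$ is stable if and only if
\begin{equation}
\label{eq:quad}
\beta+(\delta-\alpha)y-\gamma y^2\equiv0\bmod Q.
\end{equation}
In that case $\sigma$ acts on $E[Q]/C$ by $\alpha+\gamma y$, so $w(\alpha+\gamma y-1)\ge Q/d$ by the definition of $d$.

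We first construct a solution for $N=Q+d-1$. Choose $e_2$ so that $Q\mid\beta$ and $\alpha$ has order $d$ modulo $Q$. If $d=1$, take $f=1$. Otherwise take $y$ from Lemma \ref{lem:linear}(a) with $\theta=\alpha$, and put $f=1+(\beta/Q)y$. Since $d\le Q/\ell$ and $\ell\ge3$, we have $2v(y)-1\ge N$. So modulo $z^N$,
$$\sigma_f(f)\equiv\tau f\equiv f+(\beta/Q)z^Q\equiv\eps^\beta f^\delta.$$

Now suppose $f$ is $(Q+d)$-stable with $\lambda_f=0$. We show that we are in the first case of the proposition. Change $e_2$ so that $f\in P'$, and put $n=v(f-1)$ and $g=w(\gamma)$. By \eqref{eq:expand},
$$q=v(\sigma_fz-z)=\min(w(\alpha-1),ng),$$
and $q\ge3$ because $\lambda_f=0$. Lemma \ref{lem:rigid} with $N=Q$ gives $Q\mid\beta$, so $w(\alpha-1)\ge Q/d$. If $q\ge Q/d$, the lemma also applies with $N=Q+d$ and gives $\ell Q\mid\beta$, which is false. Hence $q=ng<Q/d$. The other conclusions of the lemma for $N=Q$ give
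\begin{equation}
\label{eq:ineq}
n\,w(\delta-1)\ge Q,\qquad n+w(n)(ng-1)\ge Q.
\end{equation}
As $f\in P'$, the integer $n$ is not a power of $\ell$. Let $y$ be the power of $\ell$ with $y<n<\ell y$.

Suppose $yg>1$. Since $w(n)\le y$ and $n\le\ell y-w(n)$, we have $n\,w(n)\le(\ell-1)y^2$. So \eqref{eq:ineq} gives
$$Q<\ell y+(\ell-1)y^2g\le\ell y^2g\qquad\text{and}\qquad Q<\ell y\,w(\delta-1).$$
Thus $Q$ divides $\gamma y^2$ and $(\delta-1)y$. From $y^2g\ge Q$ and $yg<Q/d$ we get $y>d$. So $\ell\mid y$ and $Q\mid(\alpha-1)y$. Therefore $y$ solves \eqref{eq:quad}, while $w(\alpha+\gamma y-1)=yg<Q/d$. This is a contradiction.

So $y=g=1$ and $3\le q=n<\ell$. By \eqref{eq:ineq}, $Q\le2n-1$, so $Q=\ell$ and $b\ne0$. Writing $f=1+uz^n+\cdots$, equation \eqref{eq:stable} becomes
$$ncu^2z^{2n-1}\equiv bz^\ell\bmod z^{\ell+1}.$$
Hence $2n-1=\ell\ge5$ and $2bc=(cu)^2$, as claimed.

Conversely, let $\ell\ge5$ and $2bc=(cu)^2\ne0$. Then $Q=\ell$, and $1+uz^{(\ell+1)/2}$ is $(\ell+1)$-stable. Remark \ref{rem:vary} improves it to a $(2\ell-1)$-stable series. By Corollary \ref{cor:bound} this is optimal.
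\end{proof}

\section{Higher Massey products when the $\ell$-torsion is rational}
\label{s:least}

\begin{lemma}
\label{lem:norm}
Suppose $\mu_\ell\subset F$, and let $K/F$ be a finite cyclic $\ell$-extension whose norm map is surjective. Let $M$ be a finite $\ell$-primary $G$-module on which $G_K$ acts through $\cyc$, and let $M'$ be a submodule. Then $\HH^1(F,M)\to\HH^1(F,M/M')$ is surjective, and $\HH^2(F,M')\to\HH^2(F,M)$ is injective.
\end{lemma}

\begin{proof}
By Kummer theory $\HH^1(K,M)=K^\times\otimes M(-1)$, so $\HH^1(K,M)\to\HH^1(K,M/M')$ is surjective. It therefore suffices to show that corestriction $\HH^1(K,M)\to\HH^1(F,M)$ is surjective for every such $M$. All composition factors of $M$ are $\mu_\ell$, and for $\mu_\ell$ this is the hypothesis. The general case follows by induction on the length, using the long exact sequences and the surjectivity just noted.
\end{proof}

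\begin{proof}[Proof of Theorem $\ref{thm:least}$]
By Lemmas \ref{lem:cup} and \ref{lem:defined}, the lengths of the non-constant essential products are the finite values of $h(\chi)$, for $\chi=x+\psi$ non-constant.

Let $j\le s$ be finite. The group $G$ acts on $E[\ell^j]$ by the scalar $\alpha$, which is $1$ modulo $\ell$ and has square $\cyc$. So $F(E[\ell^j])=F_j$. The series $f=1$ is $\ell^j$-stable. By Lemma \ref{lem:norm} with $K=F_j$, each $\psi$ lifts to $\Z/\ell^j(\alpha)\cong\langle\eps\rangle\subset W_{\ell^j}$. Hence $h(\chi)\ge\ell^s$ for all $\chi$, which settles the case $s=\infty$.

Let $s<\infty$, and put $Q=\ell^s$ and $K=F_s$. Since $Q$ divides $\beta$ and $\gamma$, the function $\alpha$ is a character modulo $\ell Q$, and $\sigma_f(\eps)\equiv\eps^\alpha\bmod z^{2Q}$ for every $f\in P_2$.

Suppose first that $r<m$ and $F(E[\ell Q])=F_{r+1}$, and put $d=[K:F]$. By Lemma \ref{lem:norm} for $F_{r+1}/F$, each $\psi$ lifts to $\Z/\ell Q(\alpha)$, and hence to $W_N$ for $N\le2Q$. If $Q(\chi)>Q$, this gives $h(\chi)\ge2Q$. If $Q(\chi)=Q$, then $d(\chi)=d$, and Proposition \ref{prop:cyclic} gives $h(\chi)=Q+d-1$, since $c=0$. The second case occurs for some $\chi$, because the action on $E[\ell Q]$ is not scalar.

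In the remaining cases we must find $\chi$ with $h(\chi)\le Q$. Suppose some $\sigma\in G_K$ is not a scalar on $E[\ell Q]$. We can choose $x$ so that $w(\beta(\sigma))=Q$. For every $f\in P_2$ we have $\sigma_f(f)\equiv f\equiv f^\delta\bmod z^{Q+1}$. So no $f$ is $(Q+1)$-stable, and $h(x)=Q$.

Finally suppose $G_K$ acts on $E[\ell Q]$ by scalars $1+Q\kappa$. Then $F(E[\ell Q])=F_{s+1}$. As we are not in the first case, $s=m$. The character $\kappa$ of $G_K$ cuts out $F_{s+1}$, so it is the restriction of a faithful character $\xi:\Gal(F_{s+1}/F)\to\Q/\Z$. Choose $a\in F^\times$ that is not a norm from $F_{s+1}$, and write $a=\mathrm N_{K/F}(a')$. View the Kummer class $(a')$ in $\HH^1(K,\Z/Q(\alpha))$. Let $\tilde\psi$ be its corestriction to $F$, and let $\psi$ be the reduction of $\tilde\psi$ modulo $\ell$.

By Lemma \ref{lem:kummer} over $K$ and the projection formula, the obstruction to lifting $\tilde\psi$ to $\Z/\ell Q(\alpha)$ is, up to sign, the class of the cyclic algebra
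$$\mathrm{cor}_{K/F}(\kappa\cup(a'))=(\xi,a)\ne0.$$
Identify $k$ with $\langle\eps^Q\rangle=P_Q/P_{Q+1}$. The obstruction to lifting $\psi$ to $W_{Q+1}$ is the image of this class in $\HH^2(F,P_2/P_{Q+1})$. The module $P_2/P_{Q+1}$ is killed by $Q$ and fixed by $G_K$, so the image is non-zero by Lemma \ref{lem:norm}. This holds for every $f$, and so $h(x+\psi)=Q$.
\end{proof}

\section{Higher Massey products over number fields}
\label{s:number}

\begin{proof}[Proof of Theorem $\ref{thm:number}$]
By \cite{HW}, constant products are not essential. So we may assume that $\mu_\ell$ embeds in $E$. If $[L:F]=\ell$, Theorem \ref{thm:triple} gives an essential product, since $\mathrm N_{L/F}L^\times/F^{\times2}$ is infinite when $\ell=2$.

Let $\ell$ be odd and $L=F$. The norm map of a non-trivial cyclic extension of number fields is not surjective. So in Theorem \ref{thm:least} we have $\ell^s=Q$ and $F_s=F$, and the least length is $Q$.

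Next let $\mu_\ell\not\subset F$, and put $F'=F(\mu_\ell)$ and $K=F(\mu_Q)$. We need only consider the products $\langle\chi,\dots,\chi\rangle$ and the series $f=1$. We have $Q\mid\beta$, and on $G_{F'}$ we have $\delta\equiv1$ and $\alpha\equiv\cyc\bmod Q$. By Kummer theory, $h(\chi)\ge Q$ for all $\chi$.

If $\beta$ is not identically zero modulo $\ell Q$, then $h(\chi)=Q$. Modulo $Q$, the character $\alpha$ is the projection of $\cyc$ to $1+\ell\Z_\ell$. So the action on $R/z^Q$ lifts to $R$, and Lemma \ref{lem:defined} gives an essential product of length $Q$.

Now assume $\ell Q\mid\beta$. Then $G$ acts on $R/z^{\ell Q}$, so Lemma \ref{lem:defined} applies whenever $h(\chi)<\ell Q$. On $G_{F'}$ we have $\delta\equiv1+Q\kappa\bmod\ell Q$, where $\kappa$ is the restriction of a character of $G$. By the maximality of $Q$, we have $\kappa\ne0$. Suppose $K'\in\{F',K\}$ and $\kappa|_{K'}\ne0$. Then there is $\psi\in\HH^1(F,k)$ with $\kappa\cup\psi\ne0$ over $K'$. Indeed, by Chebotarev's theorem there is a prime of $F$ not above $\ell$ that splits completely in $K'$ and at which $\kappa$ is unramified and non-trivial. By the Grunwald--Wang theorem we can choose $\psi$ ramified at this prime.

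If $\kappa|_K\ne0$, Lemma \ref{lem:first} over $K$ now gives some $\chi$ with $h(\chi)=Q$. The case $\kappa|_K=0$ is the exception in part (b). Here $d=[K:F']>1$ is the order of $\alpha$ modulo $Q$. Put $N=Q+d-1$, and take $y$ from Lemma \ref{lem:linear}(a), with $\theta$ generating the image of $\alpha$ modulo $\ell Q$. The elements $1+y$ and $\eps^Q$ span a submodule of $P_2/P_N$ which is killed by $\ell$ and is a non-split extension of $k$ by $\langle\eps^Q\rangle$. Its class is a non-zero character of the cyclic image of $\alpha$, hence a non-zero multiple of $\kappa$. So $\kappa\cup\psi$ maps to zero in $\HH^2(F',P_2/P_N)$. By Lemma \ref{lem:kummer}, every $\psi$ lifts to $W_N$. On the other hand, by Lemmas \ref{lem:linear}(b) and \ref{lem:kummer}, a character $\psi$ with $\kappa\cup\psi\ne0$ over $F'$ does not lift to $W_{N+1}$. So the least length is $N$.

It remains to treat $\ell=2$ with $L=F$. If there is no stable cyclic subgroup of order $4$, then $b\ne0$ for every $x$, and by Lemma \ref{lem:cup} there is no normalized product. Otherwise choose $x$ and $e_2$ so that $C=\langle e_2\rangle\subset E[4]$ is stable. The image of $G$ in $\mathrm{Aut}(T)$ contains an open subgroup of the scalars \cite{Bog}, so it contains $1+Q$ for some power $Q\ge4$ of $2$. Let $G_K$ be the subgroup acting on $E[2Q]$ by scalars $1+Q\kappa$, with $\kappa\in\{0,1\}$.

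Choose an odd prime $\mathfrak p$ of $F$ that is unramified in $F(E[2Q])$ with Frobenius $1+Q$. It splits completely in $K\supset F(C)$, so some norm $a$ from $F(C)$ has valuation $1$ at $\mathfrak p$. Put $\psi=(a)$. Then $\kappa_C\cup\psi=0$, so $\psi$ lifts to $W_4$ for $f=1$, by Lemma \ref{lem:kummer}. But $\kappa\cup\psi\ne0$ over $K$, so by Lemma \ref{lem:first} it does not lift to $W_{Q+1}$ for any $f$. Thus $4\le h(x+\psi,\lambda_0)\le Q$, where $\lambda_0=\binom\alpha2$. Lemma \ref{lem:defined} gives an essential product.
\end{proof}

\section{Higher Massey products over finite fields}
\label{s:finite}

Let $F$ be finite, with Frobenius $\Phi\in G$, and let $\ell$ be odd. Since $G$ has cohomological dimension one, constant products are not essential, and every $\psi$ lifts to every $W_N$. If $\mu_\ell\subset F$ and a non-constant character exists, then
\begin{equation}
\label{eq:count}
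\#E(F)/\ell=\det(\Phi-1)/\ell\equiv-b(\Phi)c(\Phi)\bmod\ell.
\end{equation}

\begin{proof}[Proof of Theorem $\ref{thm:finite}$]
In a normalized product of length $t\ge4$, any three consecutive entries have a triple product containing $0$. By Theorem \ref{thm:odd} and \eqref{eq:count}, the product has the form $\langle\chi;\lambda\rangle_t$, and $\lambda=0$ unless we are in the situation of (b). By Lemma \ref{lem:defined}, it is essential exactly when $t=h(\chi,\lambda)$. By \eqref{eq:h}, this number is the supremum of the $N$ for which there is an $N$-stable $f$ with $\lambda_f=\lambda$. Part (a) now follows from Remark \ref{rem:nomu}, Proposition \ref{prop:cyclic} and \eqref{eq:count}.

In case (b), we evaluate all functions at $\Phi$. We must consider $f=1+uz^2+\cdots$ with $uc=\lambda\ne0$. Every such $f$ is $4$-stable by \eqref{eq:four}. Put $\sigma=\Phi_f$ and $\tau=(\Phi^3)_f$, and let
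$$\Delta=\sigma(f)/p(\Phi e_2),\qquad\Delta_3=\tau(f)/p(\Phi^3e_2),\qquad M=v(\Delta-1)\ge4.$$
We compute $v(\Delta_3-1)$ in two ways.

The characteristic polynomial of $\varpi=\Phi-1$ on $T$ is Eisenstein. So $\Z_3[\Phi]$ is a discrete valuation ring with uniformizer $\varpi$, and $\varpi T=\langle3e_1,e_2\rangle$. For $y\in\varpi^nT\setminus\varpi^{n+1}T$ we thus have $v(p(y)-1)=q_n$, where $q_{2j}=3^j$ and $q_{2j+1}=2\cdot3^j$. By the definition of $i$, the element $\Phi^3-1$ is $\varpi^i$ times a unit, and $i\ge3$. So $v(\tau z-z)=q_i$, and $v(\tau f/f-1)=q_i+1$ by \eqref{eq:depth}. Since $v(p(\Phi^3e_2)/f-1)=q_{i+1}>q_i+1$, we get
\begin{equation}
\label{eq:cube}
v(\Delta_3-1)=q_i+1.
\end{equation}

On the other hand, $\sigma(p(y))=p(\Phi y)\Delta^{y_2}$ for $y=y_1e_1+y_2e_2$. Write $\Delta=1+g$ and apply this three times. Modulo $z^{2M}$ we obtain
$$\sigma^3(\eps)/\tau(\eps)\equiv1+c\,(\sigma-1)g,\qquad\sigma^3(f)/p(\Phi^3e_2)\equiv1+(\sigma-1)^2g.$$
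Also $v(\sigma^3f-\tau f)=1+v(\sigma^3\eps-\tau\eps)$, because $df/dz$ has valuation $1$. By \eqref{eq:depth}, it follows that $v(\Delta_3-1)\ge M+2$. If $M\equiv2\bmod3$, then $v((\sigma-1)g)=M+1$ and $v((\sigma-1)^2g)>M+2$, so equality holds.

Comparing with \eqref{eq:cube}, we always have $M\le q_i-1$, with equality if $M\equiv2\bmod3$. If $M\not\equiv2\bmod3$, Remark \ref{rem:vary} allows us to increase $M$. Hence $h(\chi,\lambda)=q_i-1$.
\end{proof}

\begin{example}
\label{ex:97}
Since $97=4^2+9^2$, one of the curves $y^2=x^3+ax$ over $\mathbb F_{97}$ has Frobenius $4+9\sqrt{-1}$, and hence $90$ points. Take $\ell=3$. The Frobenius acts on $E[9]$ by the scalar $4$. It preserves no cyclic subgroup of order $27$, because $3$ is inert in $\Z[\sqrt{-1}]$. So $Q(\chi)=9$, $d(\chi)=3$ and $h(\chi)=11$ for every non-constant $\chi$. Up to rescaling, the essential Massey products on this curve are exactly the products $\langle\chi,\dots,\chi\rangle$ of length $11$ with $\chi$ non-constant.
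\end{example}

\end{document}
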